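\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Q}{\mathrm{Q}(4,q)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{On maximal partial ovoids of $\mathrm{Q}(4,q)$ with small deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for odd $q$ the generalized quadrangle $\Q$ has a maximal partial ovoid of size $q^2-1$ only if $q\in\{3,5,7,11\}$, which settles the existence problem for sharply transitive subsets of $\SL_2(q)$. De Beule and G\'acs had reduced this problem to prime fields. We also obtain a gap below the size of an ovoid: for odd $q>400$, every partial ovoid with at least $q^2+1-\sqrt q/2$ points is contained in an ovoid.
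\end{abstract}

\medskip \noindent {\small \textbf{MSC2020:} 51E12, 51E21, 05B25}

\section{Introduction}

The points and lines of a nonsingular quadric of $\PG(4,q)$ form the classical generalized quadrangle $\Q$ \cite{FGQ}. A \emph{partial ovoid} of $\Q$ is a set of pairwise noncollinear points. It has $q^2+1-\delta$ points for some $\delta\geq 0$, called its \emph{deficiency}, and it is an \emph{ovoid} if $\delta=0$. Ovoids exist for every $q$, and one would like to know how large a partial ovoid can be without being contained in one. For even $q$, Brown, De Beule and Storme \cite{BDS} proved that a maximal partial ovoid which is not an ovoid has at most $q^2-q+1$ points. In this paper we deal with odd $q$.

A partial ovoid of deficiency $1$ is never maximal \cite[2.7.1]{FGQ}, but the next case has been an open problem for a long time; see \cite{DBG,DWT,DB,CDS}. Maximal partial ovoids of deficiency $2$ correspond to subsets of $\SL_2(q)$ that are \emph{sharply transitive} on the nonzero vectors of $\F_q^2$, meaning that any nonzero vector is mapped to any nonzero vector by exactly one element of the subset. Examples are known for $q\in\{3,5,7,11\}$, where one can take a subgroup of order $q^2-1$ \cite{CDS}. De Beule and G\'acs \cite{DBG} showed that there are no examples when $q$ is odd and not a prime. This left the primes $q\geq 13$.

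Let $q+\beta(q)$ be the smallest size of a subset of $\PG(2,q)$ that meets every line and contains no line. By a theorem of Bruen \cite{Bruen}, $\beta(q)\geq\sqrt q+1$. We prove the following.

\begin{thm}\label{thm:main}
Let $q=p^h$, where $p$ is an odd prime, and suppose that $\Q$ has a maximal partial ovoid of deficiency $\delta>0$. Then:
\begin{enumerate}[$(1)$]
\item if $\delta=2$, then $q\in\{3,5,7,11\}$;
\item if $h\geq 2$, then $\delta\geq\min\{\beta(q),\,q/p+1\}\geq\sqrt q+1$;
\item if $h=1$, then $\delta>\sqrt p/5$ and $\delta>\sqrt p/2+1-20/\sqrt p$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:SL}
The group $\SL_2(q)$ has a sharply transitive subset if and only if $q\in\{2,3,5,7,11\}$.
\end{cor}

\begin{cor}\label{cor:gap}
Let $q$ be odd. A partial ovoid of $\Q$ of deficiency $\delta$ is contained in an ovoid if $\delta\leq\sqrt q/5$, and also if $q>400$ and $\delta\leq\sqrt q/2$.
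\end{cor}

\medskip \noindent
Several earlier results are close to ours. Govaerts, Storme and Van Maldeghem \cite{GSV} proved that the deficiency of a maximal partial ovoid is even if it is small. De Beule \cite{DB} reproved the theorem of \cite{DBG} and, for $\delta=2$ and $q$ prime, found the possible residues modulo $p$ of the intersection numbers with elliptic quadrics. De Beule, Sziklai and Tak\'ats \cite{DST} studied the underlying problem on directions in affine spaces. As far as we know, no even deficiency $\delta\geq4$ had been excluded for all large odd $q$. Ball \cite{Ball} showed that an ovoid meets every elliptic quadric in $1$ modulo $p$ points, and Ball, Govaerts and Storme \cite{BGS} combined this with a counting argument to classify the ovoids for prime $q$.

The plan of our proof has a parallel in the work of Bishnoi and De Bruyn \cite{BDB} on generalized hexagons containing a subhexagon. They consider the hyperplanes that external points induce on a full subgeometry and evaluate intersection sizes of hyperplanes twice: a covering argument forces certain values, and an independent computation shows that these values do not occur. In our problem the full subgeometries are grids which the partial ovoid avoids (Lemma \ref{lem:grids}). Covering a hyperplane by lines forces its intersection size with the partial ovoid when the hyperplane is not elliptic, and this determines the elliptic intersection sizes modulo $p$ (Lemma \ref{lem:congruence}). For $\delta=2$ that congruence is essentially the one of \cite{DBG,DB}, and the idea of confronting a congruence with moments is taken from \cite{BGS}. The main new step is to take the moments over the elliptic quadrics in \emph{one fixed position} relative to the grid. These moments are governed by the intersection sizes of the ovoids induced on the grid (Lemmas \ref{lem:induced} and \ref{lem:variance}), and they are incompatible with the congruence for every $p>11$. No computer calculations are needed.

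\section{Basic definitions and properties}

Unless stated otherwise, $q=p^h$ is odd. Let $V$ be a $5$-dimensional vector space over $\F_q$ with a nondegenerate symmetric bilinear form $B$. The points and lines of $\Q$ are the totally isotropic subspaces of dimension $1$ and $2$. Every line has $q+1$ points, every point is on $q+1$ lines, and there are $(q+1)(q^2+1)$ lines. The point-line dual of $\Q$ is the quadrangle $\mathrm{W}(q)$ formed by the points of $\PG(3,q)$ and the totally isotropic lines of a symplectic polarity \cite[3.2.1]{FGQ}.

We identify a hyperplane $u^\perp$ of $V$ with its section of the quadric. If $B(u,u)=0$, this is a cone. Otherwise it is either a hyperbolic quadric, which is a full subquadrangle with $2(q+1)$ lines and will be called a \emph{grid}, or an \emph{elliptic quadric}, which contains no lines. Two nonsingular hyperplanes $u^\perp$ and $v^\perp$ are of the same kind if and only if $B(u,u)B(v,v)$ is a square. The orthogonal group is transitive on the points and on the grids. For an elliptic quadric $E=u^\perp$ and a grid $G=v^\perp$ we put
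\[ \gamma(E,G)=\frac{B(u,v)^2}{B(u,u)B(v,v)}. \]
This is zero or a nonsquare, and it does not change when $u$, $v$ or $B$ is rescaled.

Let $\m O$ be a partial ovoid of deficiency $\delta$. A line is called \emph{free} if it contains no point of $\m O$. There are $\delta(q+1)$ free lines, and $\m O$ is maximal if and only if no point lies only on free lines. The next lemma is known (see \cite{GSV}); we include its short proof.

\begin{lem}\label{lem:grids}
Let $\m O$ be a maximal partial ovoid of deficiency $\delta$, where $0<\delta<\beta(q)$ and $\delta\leq q$. Then $\delta$ is even, and the set of free lines is the disjoint union of the line sets of $\delta/2$ grids.
\end{lem}
\begin{proof}
In $\mathrm{W}(q)$ the set $\m O$ becomes a maximal set $\Sigma$ of pairwise disjoint totally isotropic lines, and the free lines become the set $X$ of points not covered by $\Sigma$. The totally isotropic lines in a plane $x^\perp$ are the ones through $x$. Hence $x^\perp$ contains $q+\delta$ points of $X$ if $x\in X$, and $\delta$ points of $X$ otherwise.

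If a line $\ell$ of $\PG(3,q)$ is contained in $X$, then every plane through $\ell$ has more than $\delta$ points in $X$, and so $\ell^\perp\subseteq X$. Two lines contained in $X$ cannot meet, since $2q+1>q+\delta$.

Let $x\in X$. If some line of $x^\perp$ were disjoint from $X$, then the $q+1$ planes through it would give $|X|\geq\delta(q+1)+q$, which is false. So $X\cap x^\perp$ meets every line of $x^\perp$, and since $\delta<\beta(q)$ it contains a line $\ell$. Then $x\in\ell^\perp\subseteq X$.

It follows that $X$ contains exactly $\delta$ lines, that these partition $X$, and that the polarity permutes them. None of them is fixed, as $\Sigma$ is maximal. A pair $\{\ell,\ell^\perp\}$ corresponds in $\Q$ to two families of $q+1$ pairwise disjoint lines such that lines of different families meet. These lines all lie in the solid spanned by two lines of one family, so they are the lines of a grid.
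\end{proof}

For deficiency $2$ we use the \emph{matrix model} of \cite{CDS}. For $2\times2$ matrices put
\[ \langle A,A'\rangle=\det(A+A')-\det A-\det A'=\tr(\adj(A)A'). \]
This form is preserved by left multiplication with elements of $\SL_2(q)$ and by conjugation. Take $V=M_2(\F_q)\oplus\F_q$ and $B((A,z),(A',z'))=\frac12\langle A,A'\rangle-zz'$, so that the quadric is $\det A=z^2$. The hyperplane $z=0$ is a grid $G_0$. The points outside $G_0$ are the points $(g,1)$ with $g\in\SL_2(q)$, and we identify $(g,1)$ with $g$. Two distinct such points $g,g'$ are collinear if and only if $\det(g-g')=2-\tr(g^{-1}g')$ is zero.

\begin{lem}\label{lem:matrix}
Up to equivalence, the maximal partial ovoids of deficiency $2$ are the sharply transitive subsets of $\SL_2(q)$. The free lines of such a subset are the lines of $G_0$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:grids}, a maximal partial ovoid of deficiency $2$ is disjoint from a grid, which we may take to be $G_0$. A set $S\subseteq\SL_2(q)$ of size $q^2-1$ is a partial ovoid if and only if the map $g\mapsto gv$ is injective on $S$ for every nonzero $v\in\F_q^2$, that is, if and only if $S$ is sharply transitive. In that case the $2(q+1)$ lines of $G_0$ account for all free lines. Every point lies on some other line, so $S$ is maximal.
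\end{proof}

\section{Hyperplanes and intersection sizes}

Until Lemma \ref{lem:induced}, $\m O$ is a partial ovoid satisfying the hypotheses of Lemma \ref{lem:grids}, with grids $G_1,\dots,G_{\delta/2}$. Fix any point $\infty\in\m O$.

Let $W=\F_q^3$ carry the symmetric bilinear form with $x\cdot x=x_2^2-x_1x_3$. The conic $x\cdot x=0$ has $q+1$ points. For $\xi\neq0$, the subspace $\xi^\perp$ of $W$ contains a nonzero isotropic vector if and only if $\xi\cdot\xi$ is zero or a square. For the remaining $q(q-1)/2$ points $\langle\xi\rangle$ we call $\xi$ \emph{internal}.

Choose coordinates $(X_0,x,X_4)\in\F_q\oplus W\oplus\F_q$ in which the quadratic form is a multiple of $x\cdot x-X_0X_4$ and $\infty=(0,0,1)$. We identify $x\in W$ with the point $(1,x,x\cdot x)$. These are the points not collinear with $\infty$, and the lines of $\Q$ not through $\infty$ correspond to the affine lines of $W$ with isotropic direction. The set $U=\m O\setminus\{\infty\}$ lies in $W$ and has $q^2-\delta$ points. For $\xi\neq0$ and $c\in\F_q$ put
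\[ n(\xi,c)=|\{x\in U:\xi\cdot x=c\}|. \]
The elliptic quadrics through $\infty$ are the hyperplanes $\xi\cdot x=cX_0$ with $\xi$ internal. Such a hyperplane meets $\m O$ in $1+n(\xi,c)$ points.

The grid $G_i$ does not contain $\infty$, so its affine part has an equation $(x-m_i)\cdot(x-m_i)=\rho_i$. Let $e\neq 0$ be isotropic and choose $b\in e^\perp$ with $b\cdot b=1$. The line $x+\F_qe$ lies on $G_i$ if and only if $x-m_i\in\lambda b+\F_qe$ for some $\lambda$ with $\lambda^2=\rho_i$. Since $G_i$ is a grid, $\rho_i=r_i^2$ for some $r_i\in\F_q^*$. Thus the free lines with direction $e$ are the $\delta$ distinct lines
\begin{equation}\label{eq:free}
m_i\pm r_ib+\F_qe,\qquad 1\leq i\leq\delta/2.
\end{equation}

\begin{lem}\label{lem:cover}
Let $\xi\neq0$ and $\xi\cdot\xi=\sigma^2$ with $\sigma\in\F_q$. Then $q-n(\xi,c)$ is the number of the $\delta$ elements $\xi\cdot m_i\pm r_i\sigma$, counted with multiplicity, that are equal to $c$.
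\end{lem}
\begin{proof}
Take an isotropic $e\neq0$ in $\xi^\perp$. The plane $\xi\cdot x=c$ is partitioned by $q$ lines with direction $e$, and each of them contains exactly one point of $U$ unless it is free. Since $\xi\in\pm\sigma b+\F_qe$, the values of $\xi\cdot x$ on the lines (\ref{eq:free}) are the elements $\xi\cdot m_i\pm r_i\sigma$.
\end{proof}

\begin{lem}\label{lem:congruence}
Let $\xi$ be internal and $\nu=\xi\cdot\xi$. Define the rational function
\[ R_\xi(C)=\sum_{i=1}^{\delta/2}\frac{4r_i^2\nu}{(C-\xi\cdot m_i)^2-r_i^2\nu}\in\F_q(C). \]
Then for every $c\in\F_q$ the image of the integer $n(\xi,c)$ in $\F_q$ is $R_\xi(c)$.
\end{lem}
\begin{proof}
Let $\Phi$ be the polynomial with $\Phi(y,a^2)=(y+a)^{q-1}+(y-a)^{q-1}$. Consider
\[ F(\eta,c)=\sum_{x\in U}(\eta\cdot x-c)^{q-1}+\sum_{i=1}^{\delta/2}\Phi\bigl(\eta\cdot m_i-c,\ r_i^2\,\eta\cdot\eta\bigr), \]
a polynomial of degree at most $q-1$ in $c$ and the three coordinates of $\eta$.

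Let $e\neq 0$ be isotropic, $\eta\in e^\perp$ and $c\in\F_q$. If $\eta\neq0$, then the first sum equals $q^2-\delta-n(\eta,c)$, and by Lemma \ref{lem:cover} the second equals $\delta-(q-n(\eta,c))$. So $F(\eta,c)=0$. Also $F(0,c)=q^2c^{q-1}=0$. As $\deg F<q$, the restriction of $F$ to the subspace $e\cdot\eta=0$ is the zero polynomial, and hence the linear form $e\cdot\eta$ divides $F$. There are $q+1$ pairwise nonproportional choices for $e$, so $F$ is the zero polynomial.

Now put $\eta=\xi$. Write $y_i=\xi\cdot m_i-c$ and take $a_i\in\F_{q^2}$ with $a_i^2=r_i^2\nu$. Then $a_i^q=-a_i$, so
\[ \Phi(y_i,a_i^2)=\frac{y_i-a_i}{y_i+a_i}+\frac{y_i+a_i}{y_i-a_i}=2+\frac{4a_i^2}{y_i^2-a_i^2}. \]
Therefore $0=F(\xi,c)=\bigl(-\delta-n(\xi,c)\bigr)+\bigl(\delta+R_\xi(c)\bigr)$.
\end{proof}

\begin{cor}\label{cor:congruence}
If an elliptic quadric $E$ meets $\m O$, then in $\F_q$ we have
\[ |\m O\cap E|=1+\sum_{i=1}^{\delta/2}\frac{4}{\gamma(E,G_i)-1}. \]
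\end{cor}
\begin{proof}
Take $\infty\in\m O\cap E$, and let $E$ be the hyperplane $\xi\cdot x=cX_0$. The poles of $E$ and $G_i$ are $u=(0,\xi,2c)$ and $v=(1,m_i,m_i\cdot m_i-r_i^2)$. Up to a common factor, $B(u,u)=\nu$, $B(v,v)=r_i^2$ and $B(u,v)=\xi\cdot m_i-c$. Hence $\gamma(E,G_i)=(c-\xi\cdot m_i)^2/(r_i^2\nu)$, and Lemma \ref{lem:congruence} applies.
\end{proof}

Next we show that many intersection sizes must be close to $q$. The first estimate holds for every small deficiency.

\begin{lem}\label{lem:pencil}
If $\delta\leq q-3$, then there is an internal $\xi$ with
\[ \sum_{c\in\F_q}(n(\xi,c)-q)^2\leq2q^2. \]
\end{lem}
\begin{proof}
Put $\theta=q^2+q+1$. The affine space $W$ has $q\theta$ planes, of which $\theta$ pass through a given point and $q+1$ through two given points. Summing over all planes $\pi$, we get
\begin{align*}
\sum_\pi(|U\cap\pi|-q)^2&=(q+1)|U|(|U|-1)-(2q-1)\theta|U|+q^3\theta\\
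&=q^4-q^3-\delta\bigl(q^2-2q-(q+1)\delta\bigr)\leq q^4-q^3.
\end{align*}
There are $q(q-1)/2$ parallel classes of planes with internal $\xi$, so one of them contributes at most $2q^2$.
\end{proof}

For deficiency $2$ we need an estimate for each value of $\gamma$ separately. In the rest of this section we work in the matrix model, and $S\subseteq\SL_2(q)$ is sharply transitive. Every $g\in\SL_2(q)$ induces an ovoid $H_g$ of $G_0$, consisting of the $q+1$ points of $G_0$ collinear with $g$.

\begin{lem}\label{lem:induced}
The following hold.
\begin{enumerate}[$(1)$]
\item For $g,g'\in\SL_2(q)$, the size of $H_g\cap H_{g'}$ is the number of $1$-dimensional subspaces of $\F_q^2$ fixed by $g^{-1}g'$.
\item For $g\in S$ we have $\sum_{g'\in S\setminus\{g\}}|H_g\cap H_{g'}|=(q+1)(q-2)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A point of $G_0$ is given by a matrix $A$ of rank $1$, and it is determined by the kernel and the image of $A$. It lies in $H_g$ if and only if $\tr(g^{-1}A)=0$, that is, if and only if $g$ maps the kernel of $A$ to the image of $A$. The claim follows.

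(2) A point of $G_0$ is on $q-1$ lines not contained in $G_0$, and each of these contains one point of $S$. So the ovoids $H_{g'}$ with $g'\in S$ cover every point of $G_0$ exactly $q-1$ times. Now sum over the points of $H_g$.
\end{proof}

Fix $t\in\F_q$ such that $t^2-4$ is a nonsquare, and put $w=t+2\neq0$. Let $\m M$ be the set of the $q(q^2-1)$ matrices with determinant $w$. For $M\in\m M$ let $E_M$ be the hyperplane $\langle A,M\rangle=wz$. Its pole is $u=(M,w/2)$, and the pole of $G_0$ is $v=(0,1)$. Since $B(u,u)B(v,v)=(t^2-4)/4$ and $B(u,v)=-w/2$, the hyperplane $E_M$ is elliptic and
\begin{equation}\label{eq:gamma}
\gamma(E_M,G_0)=\frac{t+2}{t-2}.
\end{equation}

\begin{lem}\label{lem:variance}
Put $n_M=|S\cap E_M|$. The average of $n_M$ over $M\in\m M$ is $q-1$, and the average of $(n_M-q+1)^2$ is at most $3(q-1)$.
\end{lem}
\begin{proof}
We have $g\in E_M$ if and only if $g^{-1}M$ has trace $w$. The matrices with trace and determinant $w$ have an irreducible characteristic polynomial, so they form one conjugacy class, of size $q(q-1)$. Hence $\sum_Mn_M=(q^2-1)q(q-1)$, which proves the first statement.

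Let $g,g'\in S$ be distinct, and put $k=g^{-1}g'$ and $\tau=\tr k\neq2$. The number of $M\in\m M$ with $g,g'\in E_M$ equals the number $N$ of solutions $M$ of
\[ \det M=w,\qquad\langle I,M\rangle=\langle k,M\rangle=w. \]
We claim that
\begin{equation}\label{eq:claim}
N\leq q+1-|H_g\cap H_{g'}|.
\end{equation}
We use Lemma \ref{lem:induced}(1) in each of the following three cases.

Suppose that $\tau\neq-2$. Let $\varepsilon=1$ if $\tau^2-4$ is a square and $\varepsilon=-1$ otherwise, so that $|H_g\cap H_{g'}|=1+\varepsilon$. The span $P$ of $I$ and $k$ is nondegenerate, and it is hyperbolic or anisotropic according as $\varepsilon=1$ or $-1$. The form $\det$ on $M_2(\F_q)$ is hyperbolic, so $P^\perp$ is of the same kind as $P$. The solutions are the matrices
\[ M=\frac{w}{\tau+2}(I+k)+M'\quad\text{with } M'\in P^\perp \text{ and } \det M'=\frac{w(\tau-t)}{\tau+2}. \]
If $\tau\neq t$, there are $q-\varepsilon$ of these. If $\tau=t$, then $\varepsilon=-1$ and there is just one.

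Suppose that $\tau=-2$ and $k\neq-I$, so that $|H_g\cap H_{g'}|=1$. After conjugation, $I+k$ is a nonzero strictly upper triangular matrix. The condition $\langle I+k,M\rangle=2w$ then prescribes a nonzero lower left entry for $M$. Each of the $q$ diagonals with sum $w$ determines the upper right entry, so $N=q$.

Finally, if $k=-I$, then $|H_g\cap H_{g'}|=q+1$, and $N=0$ because $w\neq-w$. This proves (\ref{eq:claim}).

By (\ref{eq:claim}) and Lemma \ref{lem:induced}(2),
\[ \sum_{M\in\m M}n_M(n_M-1)\leq(q^2-1)\bigl((q+1)(q^2-2)-(q+1)(q-2)\bigr)=(q^2-1)|\m M|. \]
So the average of $(n_M-q+1)^2$ is at most $(q^2-1)+(q-1)-(q-1)^2=3(q-1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $\m O$ be a maximal partial ovoid of deficiency $\delta>0$. Whenever Lemma \ref{lem:grids} applies, the denominators in $R_\xi$ are monic irreducible quadratic polynomials over $\F_q$. Multiplying them together, we can write $R_\xi=f_\xi/g_\xi$ with $\deg g_\xi=\delta$ and $\deg f_\xi\leq\delta-2$. Consequently:
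\begin{itemize}
\item[$(*)$] if $R_\xi\neq0$, then on $\F_q$ the function $R_\xi$ takes every value at most $\delta$ times, and the value $0$ at most $\delta-2$ times.
\end{itemize}

\medskip \noindent \textbf{Part (2).} Let $h\geq2$, and suppose that $\delta<\beta(q)$ and $\delta\leq q/p$. For each $i$ with $m_i\neq m_1$, at most $q+1$ points $\langle\xi\rangle$ satisfy $\xi\cdot m_i=\xi\cdot m_1$. Since $(q+1)\delta/2<q(q-1)/2$, there is an internal $\xi$ satisfying none of these equations. If $i>1$ and $m_i=m_1$, then $r_i^2\neq r_1^2$, because $G_i\neq G_1$. So the first denominator in $R_\xi$ differs from all the others, and $R_\xi\neq0$.

By Lemma \ref{lem:congruence}, $R_\xi$ maps $\F_q$ into the prime field $\F_p$. Then $(*)$ gives $q\leq p\delta-2$, a contradiction. The last inequality in (2) follows from Bruen's bound and $q/p\geq\sqrt q$.

\medskip \noindent \textbf{Part (1).} Let $\delta=2$. By part (2), $q=p$ is a prime, and by Lemma \ref{lem:matrix} we may assume that $\m O=S\subseteq\SL_2(p)$. Let $t$ be an integer with $1\leq t\leq p-1$ such that $t^2-4$ is a nonsquare modulo $p$. By Corollary \ref{cor:congruence} and (\ref{eq:gamma}), every $M\in\m M$ satisfies
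\[ n_M=0\qquad\text{or}\qquad n_M\equiv t-1\pmod p. \]
Put $d_M=n_M-p+1$. Then either $d_M=1-p\leq t-p$ or $d_M\equiv t\pmod p$. In both cases
\[ (d_M-t)(d_M-t+p)\geq0. \]
Averaging over $\m M$ and using Lemma \ref{lem:variance}, we obtain
\begin{equation}\label{eq:key}
t(p-t)\leq3(p-1).
\end{equation}

Suppose that $p\geq13$. Then $5(p-5)>3(p-1)$, so (\ref{eq:key}) fails for $5\leq t\leq p-5$. Hence the set $T=\{t\in\F_p:t^2-4\text{ is a nonsquare}\}$ is contained in $\{0,\pm1,\pm3,\pm4\}$. As $|T|=(p-1)/2$, this forces $p=13$. But $5^2-4\equiv8$ is a nonsquare modulo $13$, so $5\in T$, a contradiction. Thus $p\in\{3,5,7,11\}$.

\medskip \noindent \textbf{Part (3).} Let $q=p$. Both inequalities hold if $\delta>\sqrt p$, so assume that $\delta\leq\sqrt p$. Then Lemma \ref{lem:grids} applies and $\delta$ is even. It follows that $p\geq5$ and $\delta\leq p-3$. Choose $\xi$ as in Lemma \ref{lem:pencil} and put $d(c)=n(\xi,c)-p$. Then
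\begin{equation}\label{eq:d}
d(c)\equiv R_\xi(c)\pmod p,\qquad\sum_{c\in\F_p}d(c)^2\leq2p^2.
\end{equation}
Terms of $R_\xi$ with equal denominators are equal, and there are fewer than $p$ terms, so they cannot cancel. Hence $R_\xi$ has $s$ poles over $\overline{\F}_p$, where $2\leq s\leq\delta$. These poles are simple, none of them lies in $\F_p$, and $R_\xi$ vanishes at infinity.

By $(*)$, the function $d$ takes each integer value at most $\delta$ times. Let $Y=d(c)+Z$, where $c$ is uniform in $\F_p$ and $Z$ is independent of $c$ and uniform in $[-\frac12,\frac12]$. The density of $Y$ is at most $\delta/p$. So its second moment is at least that of the uniform distribution on an interval of length $p/\delta$ centred at $0$. With (\ref{eq:d}) this gives
\[ \frac{p^2}{12\delta^2}\leq2p+\frac1{12}, \]
and therefore $\delta^2\geq p^2/(24p+1)>p/25$.

For the second inequality we use the Weil bound in the following form \cite{Bombieri,MM}. If $R\in\F_p(C)$ has $s\geq1$ poles on the projective line over $\overline{\F}_p$, all of them simple, then $|\sum_c\exp(2\pi iR(c)/p)|\leq(2s-2)\sqrt p$, where $c$ runs over the points of $\PG(1,p)$ that are not poles. Taking real parts, and using (\ref{eq:d}) and $\cos x\geq1-x^2/2$, we find
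\[ (2\delta-2)\sqrt p\geq1+\sum_{c\in\F_p}\cos\frac{2\pi d(c)}{p}\geq1+p-4\pi^2>p-40. \]
Hence $\delta>\sqrt p/2+1-20/\sqrt p$. This completes the proof of Theorem \ref{thm:main}. \hfill$\Box$

\begin{proof}[Proof of Corollary \ref{cor:SL}]
For $q=2,3,5,7,11$ the group $\SL_2(q)$ has a subgroup of order $q^2-1$, namely the cyclic group of order $3$, the quaternion group, and the binary tetrahedral, octahedral and icosahedral groups, respectively. The stabilizer of a nonzero vector in $\SL_2(q)$ is a $p$-group, so these subgroups are sharply transitive.

The other odd $q$ are excluded by Lemma \ref{lem:matrix} and Theorem \ref{thm:main}(1). For even $q$ the quadric $\det A=z^2$ is still nonsingular, and the proof of Lemma \ref{lem:matrix} shows that a sharply transitive subset is a maximal partial ovoid of size $q^2-1$. Then $q^2-1\leq q^2-q+1$ by \cite{BDS}, so $q=2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
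Extend the partial ovoid to a maximal one. By parts (2) and (3) of Theorem \ref{thm:main}, its deficiency cannot be positive.
\end{proof}

\begin{remark}{\em
The inequality (\ref{eq:key}) explains why the examples stop at $11$. For $p=11$ and $t=5$ it reads $30\leq30$, and equality means that every $E_M$ contains either $4$ or $15$ points of $S$.}
\end{remark}

\section{Further questions}

\begin{enumerate}[$(1)$]
\item What is the smallest positive deficiency of a maximal partial ovoid of $\Q$ for large odd $q$? Theorem \ref{thm:main} does not determine it. There is a well-known example of deficiency $q-1$: in an elliptic quadric $E$, replace the $q+1$ points collinear with a point $x\notin E$ by $x$ and its mirror image in $E$. We expect this to be optimal.

\item For prime $q$, Lemma \ref{lem:grids} applies to all $\delta<(p+3)/2$ by a theorem of Blokhuis \cite{Blokhuis}, whereas our estimates for $R_\xi$ stop at the order of $\sqrt p$. Can (\ref{eq:d}) be refuted for all $\delta$ up to a fixed multiple of $p$?

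\item Can the bound in Theorem \ref{thm:main}(2) be improved when $q$ is a square? Here one has to understand the case in which the set $X$ in the proof of Lemma \ref{lem:grids} contains Baer subgeometries.
\end{enumerate}

\end{document}
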